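# A short proof that 3-connected planar graphs have a 4-tree whose co-tree is a 4-tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ortlieb and Schmidt proved that every 3-connected planar graph has a spanning tree such that both the tree and its co-tree have maximum degree at most 4. Their proof uses minimal Schnyder woods and their duals. We prove their theorem, in its full form for internally 3-connected graphs, from first principles by a single induction with two cases.

## 1. Introduction

Let $T$ be a spanning tree of a plane graph $G$. The duals of the edges outside $T$ form a spanning tree of the dual graph, called the *co-tree* of $T$. If $G$ is 2-connected, the degree of a face in the co-tree is the number of its boundary edges outside $T$.

Barnette [1] proved that every 3-connected planar graph has a spanning tree of maximum degree at most 3. Grünbaum [3] conjectured that the tree and its co-tree can have maximum degree at most 3 simultaneously. Biedl [2] proved this with 5 in place of 3; see [8] for another proof. The best general bound I know of is 4, due to Ortlieb and Schmidt [7]. Ortlieb modified their approach to bound the number of vertices of degree 4 [6]. For 4-connected graphs he obtained the bounds 3 for the tree and 4 for the co-tree [5].

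Let $r,s,t$ be distinct vertices on the outer face of a simple plane graph $G$. Let $G^+$ be obtained from $G$ by adding a new vertex adjacent to $r,s,t$. Following [7], call $G$ *$\{r,s,t\}$-internally 3-connected* if $G^+$ is 3-connected. A 3-connected plane graph has this property for any three outer vertices.

**Theorem** (Ortlieb and Schmidt). *Every $\{r,s,t\}$-internally 3-connected plane graph $G$ has a spanning tree $T$ such that $T$ and its co-tree have maximum degree at most 4.*

*Moreover, if $C$ is the outer cycle and $e$ is either edge of $C$ at $r$, we can require that $C-e\subseteq T$, $\deg_T r=1$, $\deg_T s\le 3$ and $\deg_T t\le 2$.*

This contains Theorem 13 and Corollaries 14 and 15 of the arXiv version of [7].

**What is new.** The contribution is the proof; the bound 4 is not improved. The proof in [7] relies on Schnyder woods, their duality, the minimal element of their lattice, and compatible ordered path partitions. It takes a subgraph that need not be connected or acyclic and repairs it by exchanging edges in both the graph and its dual. A separate argument shows that the two repairs together create no cycle.

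The proof below needs none of this. The tree grows by adding leaves, so it is automatically a tree, and no structure is built on the dual. The only background used is the Jordan curve theorem and the fact that the faces of a 2-connected plane graph are bounded by cycles.

Lemma 1 is a version of the standard peeling step behind Kant's canonical ordering [4], and we prove it in full. The use of canonical orderings for this problem, with a special role for first and last edges, is due to Biedl [2]. The new ingredient is the induction hypothesis in Proposition 2, which works for every peeling order.

## 2. Peeling

Fix $G,r,s,t$ as in the theorem. Since $G^+$ is 3-connected, $G$ is 2-connected. Let $B$ be the $s$–$t$ path on $C$ that avoids $r$. Draw an auxiliary edge $e_0$ from $s$ to $t$ in the outer face, so that $B+e_0$ bounds a new inner face $f_0$. The edge $e_0$ is not part of $G$, and it may be parallel to an edge of $G$. We write $\partial f$ for the boundary cycle of a face $f$.

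Let $U$ be any $s$–$t$ path of $G$.

- The faces *below* $U$ are those inside the cycle $U+e_0$. They include $f_0$.
- $G_U$ is the subgraph of $G$ drawn on or inside this cycle. It contains $B$.
- A vertex of $G_U$ is *marked* (for $U$) if it is incident with an edge of $G^+$ that is not in $G_U$. All marked vertices lie on $U$.
- A *gap* of $U$ is a subpath joining two consecutive marked vertices.

We use 3-connectivity in the following form.

> $(*)$ If a nonempty set $X\subseteq V(G_U)\setminus\{s,t\}$ has at most two neighbours outside $X$ in $G_U$, then $X$ contains a marked vertex.

Otherwise these neighbours would separate $X$ from the new vertex of $G^+$.

**Lemma 1.** *Let $U\ne B$. There are a subpath $P=v_0v_1\dots v_{k+1}$ of $U$, with $k\ge1$ and $v_1,\dots,v_k$ marked, and a $v_0$–$v_{k+1}$ path $R$ in $G_U$ meeting $U$ only in its ends, such that one of the following holds.*

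- ***Chain:*** *the inside of the cycle $P\cup R$ is a single face $f_1$.*
- ***Fan:*** *$k=1$, and the inside of $P\cup R$ is divided into faces $f_1,\dots,f_a$, with $a\ge2$, by edges from $v_1$ to inner vertices $u_1,\dots,u_{a-1}$ of $R$.*

For a chain we put $a=1$. In both cases we put $u_0=v_0$ and $u_a=v_{k+1}$, and number the $u_i$ and $f_i$ along $R$. Thus $f_i$ meets $R$ in the subpath $R_i$ from $u_{i-1}$ to $u_i$.

```
        chain (k = 3)                    fan (a = 2)

     v1 ---- v2 ---- v3             .------- v1 -------.
    /                  \           /         |          \
   /         f1         \         /    f1    |    f2     \
  u0 ~~~~~~~ R1 ~~~~~~~ u1      u0 ~~~ R1 ~~ u1 ~~ R2 ~~~ u2
```

*Proof.* Call a subpath $W$ of $U$ a *pocket* if the boundary of some face below $U$ contains both ends of $W$ but not all of $W$. The face $f_0$ shows that $U$ is a pocket.

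Choose a minimal pocket $W$, with ends $x,y$ and face $f$. No inner vertex of $W$ lies on $\partial f$, since it would split $W$ into two paths, one of them a smaller pocket. Join $x$ to $y$ by an arc through $f$, and let $\Delta$ be the closed disc bounded by this arc and $W$. This disc meets $U+e_0$ exactly in $W$.

The disc $\Delta$ contains two different $x$–$y$ paths of $G$, namely $W$ and a path in $\partial f$. As $G$ is simple, $\Delta$ contains a vertex other than $x,y$. Applying $(*)$ to the set of all such vertices gives a marked inner vertex $v$ of $W$.

Let $g$ be any face below $U$ incident with $v$. Since $g\neq f$, it lies in $\Delta$; in particular $g\ne f_0$. If $z$ is a vertex of $U$ on $\partial g$, then the subpath of $U$ from $v$ to $z$ is a proper subpath of $W$. By minimality it lies in $\partial g$. Hence $\partial g\cap U$ is a path through $v$.

Suppose this path has at least two edges for some such $g$. Let $P$ be this path and let $R$ be the rest of $\partial g$. The inner vertices of $P$ have degree 2 in $G_U$, so they are marked by $(*)$. This is a chain.

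Otherwise, let $u_0,\dots,u_a$ be the neighbours of $v$ in $G_U$, in order around $v$, where $P=u_0vu_a$ is a subpath of $U$. Let $f_i$ be the face between $vu_{i-1}$ and $vu_i$, and let $R_i=\partial f_i-v$. Each $\partial f_i$ meets $U$ only in $v$ or in one edge at $v$. So $a\ge2$, and the paths $R_i$ avoid $U$, except that $u_0\in R_1$ and $u_a\in R_a$.

Suppose $R_i$ and $R_j$ share a vertex $z$, where $i<j$. Draw a simple closed curve from $v$ through $f_i$ to $z$ and back through $f_j$. Its interior contains no vertex of $U$, so by $(*)$ it contains no vertex at all. The edges $vu_i,\dots,vu_{j-1}$ run inside the curve, so they all end at $z$. Thus $j=i+1$ and $z=u_i$. Therefore $R=R_1\cup\dots\cup R_a$ is a path, and we have a fan. ∎

## 3. The induction

Suppose that $T$ is a spanning tree of $G_U$ and that each gap of $U$ is assigned to one of its two ends. Define the *load* of a vertex $v$ of $G_U$ as

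$$
\deg_T v\;+\;\#\{\text{gaps assigned to }v\}\;+\;\begin{cases}1&\text{if $v$ is marked,}\\0&\text{otherwise.}\end{cases}
$$

The last two terms reserve room for tree edges that will be added later.

**Proposition 2.** *Let $U$ be an $s$–$t$ path of $G$, and let $F\subseteq E(U)$ contain an edge at every marked vertex. There are a spanning tree $T\supseteq B$ of $G_U$ and an assignment of each gap to one of its ends such that the following hold. Here an edge of $U$ is called* bad *if it is in neither $T$ nor $F$.*

- **(a)** *Every load is at most 4. The loads of $s$ and $t$ are at most 3 and 2, respectively.*
- **(b)** *Every face below $U$ has at most four boundary edges outside $T$.*
- **(c)** *Every bad edge lies in a gap, and no gap contains two bad edges.*

*Proof.* We use induction on $|V(G_U)|$. If $U=B$, take $T=B$ and assign each gap to its end nearer to $s$. Then (a)–(c) are immediate.

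Let $U\neq B$. Apply Lemma 1, and obtain $U'$ from $U$ by replacing $P$ with $R$. Then $G_{U'}=G_U-\{v_1,\dots,v_k\}$. The sets $M$ and $M'$ of vertices marked for $U$ and $U'$ satisfy

$$
M'=(M\setminus\{v_1,\dots,v_k\})\cup\{u_0,\dots,u_a\}.
$$

In particular, $R_1,\dots,R_a$ are gaps of $U'$.

We may number $P$ and $R$ from either common end. For a fan, choose the direction so that $v_1u_a\in F$, which is possible because $v_1\in M$. Put

$$
F'=(F\setminus E(P))\ \cup\ \{\text{first edge of }R_1\}\ \cup\ \{\text{last edge of }R_i: 1\le i\le a\}.
$$

For a chain, $F'$ does not depend on the direction, so we may choose the direction later.

The set $F'$ contains an edge at every vertex of $M'$. Induction applied to $U'$ and $F'$ gives a tree $T'$ and an assignment of the gaps of $U'$. We extend $T'$ to a spanning tree $T$ of $G_U$ as follows.

**Case 1: $k=1$ and some $u_i$ is not in $M$.** We may assume $v_1u_a\in F$. If $u_0\notin M$, add the edge $v_1u_0$. Otherwise add $v_1u_1$. In the latter situation $u_1\notin M$: for a fan because $u_1$ is not on $U$, and for a chain by the assumption of this case.

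**Case 2: otherwise.** Now we have a chain, and either $k\ge2$ or both $v_0$ and $v_{k+1}$ are in $M$. We may assume that the gap $R_1$ is assigned to $v_0$. Add all edges of $P$ but one. Omit $v_kv_{k+1}$ if $v_{k+1}\in M$. Otherwise $k\ge2$, and we omit $v_{k-1}v_k$.

In both cases the construction directly gives four facts.

1. The vertex $v_k$ is a leaf of $T$, and $v_1,\dots,v_{k-1}$ have degree at most 2 in $T$.
2. Each vertex of $T'$ gains at most one edge. If it gains one, then it lies in $M'\setminus M$ or it is the vertex to which $R_1$ was assigned.
3. At most one edge of $\partial f_1$ lies in neither $T$ nor $R_1$.
4. Every bad edge of $P$ has both ends in $M$.

A gap of $U$ with no end among $v_1,\dots,v_k$ is also a gap of $U'$, and it keeps its assignment. For $1\le i\le k$, assign to $v_i$ the gap preceding it in the chosen direction, and assign to $v_k$ also the gap following it, whenever these gaps exist. This assigns all gaps of $U$.

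*Proof of (a).* By fact 1, the load of $v_k$ is at most $1+2+1$, and the loads of $v_1,\dots,v_{k-1}$ are at most $2+1+1$. No vertex of $T'$ gains a mark or a gap. By fact 2, a vertex of $T'$ that gains an edge loses its mark or the gap $R_1$. So no vertex of $T'$, including $s$ and $t$, has its load increased.

*Proof of (b).* Nothing changes for the faces below $U'$, so only $f_1,\dots,f_a$ need checking. By (c) for $U'$, each $R_i$ has at most one edge outside $T'\cup F'$. The path $R_1$ has at most two edges in $F'$, so by fact 3 the face $f_1$ has at most $1+2+1$ edges outside $T$. For $i\ge2$, the path $R_i$ has just one edge in $F'$, and $\partial f_i$ has just two edges off $R_i$. So $f_i$ has at most $1+1+2$ edges outside $T$.

*Proof of (c).* By fact 4, each bad edge of $P$ is a gap by itself. The other bad edges of $U$ are also bad for $U',T',F'$. Hence they lie in distinct gaps of $U'$ other than $R_1,\dots,R_a$. Each such gap is either a gap of $U$ or becomes one when extended by $v_0v_1$ or $v_kv_{k+1}$. The resulting gaps of $U$ are still distinct, which proves (c). ∎

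## 4. Proof of the theorem

Let $U$ be the $s$–$t$ path on $C$ through $r$. Then $G_U=G$, the only marked vertex is $r$, and there are no gaps. Apply Proposition 2 with $F=\{e\}$.

By (a), the tree $T$ has maximum degree at most 4, with $\deg_T s\le3$ and $\deg_T t\le2$. By (b), every inner face of $G$ has degree at most 4 in the co-tree. By (c), there are no bad edges. Since also $B\subseteq T$, we get $C-e\subseteq T$, so the outer face is a leaf of the co-tree.

Finally, as $r$ is the only marked vertex, the step of the induction applied to this $U$ has $k=1$ and $v_1=r$. By fact 1, $r$ is a leaf of $T$. ∎
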